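\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\title{A short proof of the interlacing theorem\\ for the Boros--Moll sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $d_i(n)$ denote the Boros--Moll coefficients. Xie and Zhang proved that
the zeros of
\[
 M_n(x)=\sum_{i=0}^n\bigl(d_i(n)^2-d_{i-1}(n)d_{i+1}(n)\bigr)x^i
\]
are simple and negative and strictly interlace those of the Narayana
polynomial $N_n(x)$. Their theorem implies that the Boros--Moll sequences are
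infinitely log-concave. We give a shorter proof. We write $M_n(x)$ as an
integral of the dilates $N_n(sx)$ against an explicit weight. At a zero of
$N_n(x)$, this integral is an alternating sum of areas, and for $n\ge10$ the
areas increase. The nine remaining degrees are settled by a table of test
points.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 26C10; Secondary 05A20, 34C10.

\smallskip
\noindent\textbf{Keywords.}
Boros--Moll polynomials, Narayana polynomials, interlacing,
infinite log-concavity, damped oscillation.

\section{Introduction}

For $a>-1$ and an integer $n\ge0$, Boros and Moll \cite{BMintegral} showed that
\[
 \int_0^\infty\frac{dt}{(t^4+2at^2+1)^{n+1}}
 =\frac{\pi B_n(a)}{2^{n+3/2}(a+1)^{n+1/2}},
\]
where
\begin{equation}\label{eq:B}
 B_n(x)=\sum_{i=0}^n d_i(n)x^i
 =4^{-n}\sum_{k=0}^n2^k\binom{2n-2k}{n-k}\binom{n+k}{k}(1+x)^k.
\end{equation}
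Throughout, finite sequences are padded with zeros, and $\mathcal L$ is the
operator $(a_i)\mapsto(a_i^2-a_{i-1}a_{i+1})$. Boros and Moll
\cite[p.~157]{BMbook} conjectured that $(d_i(n))_{i=0}^n$ is infinitely
log-concave, meaning that all its iterates under $\mathcal L$ are nonnegative.
The first iterate was treated by Kauers and Paule \cite{KP}, the second by
Chen and Xia \cite{CX}, and the third by Chen, Dou, and Yang \cite{CDY}.

By a theorem of Br\"and\'en \cite{Branden}, $\mathcal L$ preserves the class
of finite nonnegative sequences whose generating polynomials have only real
nonpositive zeros. The polynomial $B_n(x)$ has nonreal zeros when $n\ge2$, but
Chen, Yang, and Zhang \cite[Conjecture~1.3]{CYZ} conjectured that
\[
 M_n(x)=\sum_{i=0}^n\bigl(d_i(n)^2-d_{i-1}(n)d_{i+1}(n)\bigr)x^i
\]
has none. Xie and Zhang \cite{XZ} confirmed this through a comparison with the
Narayana polynomial
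\[
 N_n(x)=\sum_{i=0}^nN_{n,i}x^i,\qquad
 N_{n,i}=\binom ni^2-\binom n{i-1}\binom n{i+1}
 =\frac1{i+1}\binom ni\binom{n+1}i.
\]
The zeros of $N_n(x)$ are simple and negative, because
$(n+1)N_n(x)=(1-x)^nP_n^{(1,1)}\bigl(\frac{1+x}{1-x}\bigr)$ with
$P_n^{(1,1)}$ a Jacobi polynomial; see \cite{KMS}. The purpose of this paper
is to give a simpler proof of the following two results of Xie and Zhang.

\begin{theorem}[{\cite[Theorem~1.1]{XZ}}]\label{thm:main}
Let $n\ge1$, and let $\nu_{n,1}<\cdots<\nu_{n,n}$ be the zeros of $N_n(x)$.
Then $M_n(x)$ has $n$ distinct real zeros $\mu_{n,1}<\cdots<\mu_{n,n}$, and
\[
 \mu_{n,1}<\nu_{n,1}<\cdots<\mu_{n,n}<\nu_{n,n}<0.
\]
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.2]{XZ}}]\label{cor:main}
For $n,r\ge1$, the sequence $\mathcal L^r(d_0(n),\ldots,d_n(n))$ is positive,
and all zeros of its generating polynomial are real and negative. In
particular, every Boros--Moll sequence is infinitely log-concave.
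\end{corollary}

The proof in \cite{XZ} expands the reversal of $M_n(x)$ in derivatives of
$N_n(x)$ and applies Abel summation. It needs a ratio estimate for the
coefficients of that expansion, two discrete energy estimates, and a bound
obtained from contiguous relations and Gaussian quadrature. The degrees
$n\le35$ are handled by computing Euclidean remainder sequences. Xie, Zhang,
and Zhang \cite{XZZ} later gave a computer-assisted proof of infinite
log-concavity that does not go through real-rootedness. We know of no other
proof of Theorem~\ref{thm:main}.

We take two things from \cite{XZ}: the plan of finding the sign of $M_n(x)$ at
the zeros of $N_n(x)$, and the use of a moment formula for $d_i(n)/\binom ni$
to express $[x^i]M_n(x)/N_{n,i}$ by double integrals. A change of variables
in these integrals leads us to the representation
\[
 M_n(x)=\int_0^1sN_n(sx)\,w(s)\,ds.
\]
The weight $w$ is increasing up to a factor $1+O(1/n)$. On the other hand,
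the area of each arch of $yN_n(-y)$ exceeds that of the preceding arch by a
factor of at least $1+C/\sqrt n$, with $C>0$ a constant. The second effect
dominates for $n\ge10$, so the signs can be read off from an alternating sum
with increasing terms. A finite check remains. It concerns only $n\le9$ and
consists of evaluating $M_n(x)$ and $N_n(x)$ at rational points that we list.

The comparison of arches is a classical method. It is modeled on P\'olya's
theorem \cite{Polya} on the zeros of $\int_0^1w(s)\cos(sx)\,ds$ for positive
increasing $w$, and on Makai's work \cite{Makai} on Sturm--Liouville
functions; see \cite{CCP} for related results on Hankel transforms. Our area
estimate is a quantitative form of the Sonin--P\'olya theorem
\cite[Section~7.31]{Szego}, proved with Pr\"ufer's polar coordinates
\cite{Prufer}.

In Section~\ref{sec:reduction} we state the area estimate and the weight
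estimate and deduce the signs from them. The two estimates are proved in
Sections~\ref{sec:area} and~\ref{sec:weight}. Section~\ref{sec:proofs} treats
the small degrees and concludes the argument.

\section{Reduction to an area estimate and a weight estimate}\label{sec:reduction}

Let $y_1<\cdots<y_n$ be the zeros of $N_n(-y)$, put $y_0=0$, and define the
areas
\[
 I_k=\int_{y_{k-1}}^{y_k}y\,|N_n(-y)|\,dy\qquad(1\le k\le n).
\]

\begin{proposition}\label{prop:area}
For $n\ge2$ and $1\le k<n$,
\[
 I_{k+1}\ge\exp\left(\frac{3\pi}{\sqrt{3n+1}}\right)I_k.
\]
\end{proposition}

\begin{proposition}\label{prop:weight}
For $n\ge10$, there is a positive continuous function $w$ on $(0,1]$ such that
\begin{equation}\label{eq:rep}
 M_n(x)=\int_0^1sN_n(sx)\,w(s)\,ds
\end{equation}
and
\begin{equation}\label{eq:almost}
 w(s)\le\exp\left(\frac{27}{n+6}\right)w(s')\qquad(0<s\le s'\le1).
\end{equation}
\end{proposition}

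Together these determine the sign of $M_n(x)$ at each zero of $N_n(x)$.

\begin{proposition}\label{prop:sign}
For $n\ge10$ and $1\le k\le n$, we have $(-1)^{k-1}M_n(-y_k)>0$.
\end{proposition}

\begin{proof}
Put $x=-y_k$ and $s=y/y_k$ in \eqref{eq:rep}. Since $N_n(-y)$ has sign
$(-1)^{j-1}$ on $(y_{j-1},y_j)$,
\[
 y_k^2M_n(-y_k)=\sum_{j=1}^k(-1)^{j-1}J_j,\qquad
 J_j=\int_{y_{j-1}}^{y_j}y\,|N_n(-y)|\,w(y/y_k)\,dy.
\]
The quotient $J_j/I_j$ is a weighted mean of $w$ over
$(y_{j-1}/y_k,\,y_j/y_k)$. Hence \eqref{eq:almost} and
Proposition~\ref{prop:area} give
\[
 \log\frac{J_{j+1}}{J_j}\ge\frac{3\pi}{\sqrt{3n+1}}-\frac{27}{n+6}
 \qquad(1\le j<k).
\]
The right side is positive when $\pi^2(n+6)^2>81(3n+1)$. This holds for
$n=10$, as $256\pi^2>2520>2511$, and $(n+6)^2/(3n+1)$ increases for $n\ge10$.
Thus $0<J_1<\cdots<J_k$, and the alternating sum has the sign of its last term.
\end{proof}

\section{The area estimate}\label{sec:area}

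\begin{proof}[Proof of Proposition~\ref{prop:area}]
Let $G(y)=\int_0^yuN_n(-u)\,du$ and $\omega=\sqrt{(n+2)(n+3)}$. Comparing
coefficients by means of $(i+1)(i+2)N_{n,i+1}=(n-i)(n+1-i)N_{n,i}$, we find
\[
 y(1+y)G''-\bigl(1+(2n+4)y\bigr)G'+\omega^2G=0.
\]
Put $y=\sinh^2(t/(2\omega))$ with $t>0$, and denote derivatives in $t$ by
dots. Then $\dot y=\sqrt{y(1+y)}/\omega$, and the equation becomes
\[
 \ddot G-2\delta\dot G+G=0,\qquad
 \delta=\frac{3(1+y)+(4n+7)y}{4\omega\sqrt{y(1+y)}}.
\]
By the arithmetic--geometric mean inequality, $\delta\ge\delta_0$, where
\[
 \delta_0=\frac{\sqrt{3(4n+7)}}{2\omega},\qquad
 1-\delta_0^2=\frac{(2n+1)(2n+3)}{4\omega^2}>0.
\]

As $G$ is a nonzero solution, $G$ and $\dot G$ have no common zero for $t>0$.
We may therefore write $G=\rho\cos\theta$ and $\dot G=-\rho\sin\theta$ with
smooth functions $\rho>0$ and $\theta$. They satisfy
\[
 \dot\rho/\rho=2\delta\sin^2\theta,\qquad \dot\theta=1+\delta\sin2\theta,
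\]
and consequently
\begin{equation}\label{eq:prufer}
 \frac{\dot\rho}{\rho}
 -\frac{2\delta_0\sin^2\theta}{1+\delta_0\sin2\theta}\,\dot\theta
 =\frac{2(\delta-\delta_0)\sin^2\theta}{1+\delta_0\sin2\theta}\ge0.
\end{equation}
The angle $\theta$ is a multiple of $\pi$ exactly when $y$ is one of
$y_1,\ldots,y_n$, and at these points $\dot\theta=1$. So $\theta$ increases by
$\pi$ between $y_k$ and $y_{k+1}$. It follows that $G(y_k)$ and $G(y_{k+1})$
have opposite signs for $1\le k<n$, and integration of \eqref{eq:prufer} gives
\[
 \log\left|\frac{G(y_{k+1})}{G(y_k)}\right|
 \ge\int_0^\pi\frac{\delta_0(1-\cos2\theta)}{1+\delta_0\sin2\theta}\,d\theta
 =\frac{\pi\delta_0}{\sqrt{1-\delta_0^2}}
 \ge\frac{3\pi}{\sqrt{3n+1}}.
\]
The last step uses $(4n+7)(3n+1)-3(2n+1)(2n+3)=n-2\ge0$. Since $G(y_0)=0$ and
$I_k=|G(y_k)-G(y_{k-1})|=|G(y_k)|+|G(y_{k-1})|$, the proposition follows.
\end{proof}

\section{The weight estimate}\label{sec:weight}

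In this section $n\ge10$ is fixed.

\subsection{An explicit weight}

Put $\sigma(p)=(1-p)/(1+p)$ and
\[
 a_i=\int_0^1\sigma(p)^i(1-p^2)^n\frac{dp}{\sqrt p}\qquad(i\ge-1).
\]
By the binomial theorem and Euler's beta integral,
\begin{align*}
 \sum_{i=0}^n\binom nia_ix^i
 &=\int_0^1(1-p)^n\bigl(2p+(1-p)(1+x)\bigr)^n\frac{dp}{\sqrt p}\\
 &=\sum_{k=0}^n\binom nk2^{n-k}
 \frac{\Gamma(n-k+\frac12)\,(n+k)!}{\Gamma(2n+\frac32)}(1+x)^k.
\end{align*}
Since $\Gamma(j+\frac12)=\sqrt\pi\,(2j)!/(4^jj!)$, comparison with
\eqref{eq:B} gives
\[
 d_i(n)=c_n\binom nia_i,\qquad
 c_n=\frac{\Gamma(2n+\frac32)}{2^n\,n!^2\sqrt\pi}.
\]
This is the moment formula of \cite[Lemma~3.1]{XZ}, in the form used in
\cite{XZZ}. Because $\binom n{i-1}\binom n{i+1}=i(n-i)N_{n,i}/(n+1)$, it
implies
\begin{equation}\label{eq:Mcoeff}
 M_n(x)=\frac{c_n^2}{n+1}\sum_{i=0}^nN_{n,i}
 \Bigl((n+1)a_i^2-i(n-i)(a_{i-1}a_{i+1}-a_i^2)\Bigr)x^i.
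\end{equation}

We now write the two quadratic expressions in \eqref{eq:Mcoeff} as single
integrals. For $0\le\tau<1$, let
\[
 f_k=\frac1{16^k}\binom{2k}k\binom{2n+2k+1}k,\qquad
 F(\tau)=\sum_{k\ge0}f_k\tau^{2k},\qquad
 \Phi(\tau)=\sum_{k\ge0}\frac{f_k}{k+1}\tau^{2k+2}.
\]
Note that $0<f_k\le2^{2n+1}$ and
\begin{equation}\label{eq:fratio}
 \frac{f_{k+1}}{f_k}
 =\frac{(k+\frac12)(n+k+1)(n+k+\frac32)}{(k+1)^2(2n+k+2)}.
\end{equation}
For $i\ge0$, we abbreviate
\[
 \langle H\rangle_i=\pi\int_0^1\sigma(\tau)^i(1-\tau^2)^{n-1}H(\tau)\,d\tau.
\]

\begin{lemma}\label{lem:product}
For $i\ge0$, we have $a_i^2=\langle(1-\tau^2)F\rangle_i$ and
$a_{i-1}a_{i+1}-a_i^2=\langle\Phi\rangle_i$.
\end{lemma}

\begin{proof}
Write $a_i^2$ as twice an integral over $0<q<p<1$, and substitute
\[
 \tau=\frac{p+q}{1+pq},\qquad z=\frac{2\sqrt{pq}}{1+pq},\qquad
 d\tau\,dz=\frac{(p-q)(1-pq)}{(1+pq)^3}\,\frac{dp\,dq}{\sqrt{pq}}.
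\]
This is a bijection onto $0<z<\tau<1$, and
\begin{gather*}
 \sigma(p)\sigma(q)=\sigma(\tau),\qquad
 (1-p^2)(1-q^2)=(1+pq)^2(1-\tau^2),\\
 \frac{p-q}{1+pq}=\sqrt{\tau^2-z^2},\qquad
 \frac{1-pq}{1+pq}=\sqrt{1-z^2}.
\end{gather*}
Therefore
\[
 a_i^2=2\int_0^1\sigma(\tau)^i(1-\tau^2)^n
 \int_0^\tau\frac{g(z)\,dz}{\sqrt{\tau^2-z^2}}\,d\tau,
\]
where, by a standard binomial series \cite[Section~5.4]{GKP},
\[
 g(z)=\frac1{\sqrt{1-z^2}}\left(\frac2{1+\sqrt{1-z^2}}\right)^{2n+1}
 =\sum_{k\ge0}\binom{2n+2k+1}k\frac{z^{2k}}{4^k}.
\]
After symmetrizing in $p$ and $q$, we obtain $a_{i-1}a_{i+1}-a_i^2$ from the
same double integral by inserting the factor
\[
 \frac12\left(\frac{\sigma(p)}{\sigma(q)}+\frac{\sigma(q)}{\sigma(p)}\right)-1
 =\frac{2(p-q)^2}{(1-p^2)(1-q^2)}=\frac{2(\tau^2-z^2)}{1-\tau^2}.
\]
All terms are positive, so both formulas follow by termwise integration from
\[
 \int_0^\tau\frac{z^{2k}\,dz}{\sqrt{\tau^2-z^2}}
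 =\frac\pi2\binom{2k}k\frac{\tau^{2k}}{4^k},\qquad
 \int_0^\tau2z^{2k}\sqrt{\tau^2-z^2}\,dz
 =\frac\pi2\binom{2k}k\frac{\tau^{2k+2}}{4^k(k+1)}.\qedhere
\]
\end{proof}

Define $R(\tau)=\sum_{k\ge0}r_k\tau^k$ by
\begin{equation}\label{eq:r}
 r_{2k}=\frac{n^2-\frac34-\beta_k}{n+k+\frac12}\,f_k,\qquad
 r_{2k+1}=\beta_kf_k,\qquad\text{where }\ \beta_k=\frac{4n+3}{4k-2}.
\end{equation}
The series $F$, $\Phi$, and $R$ have bounded coefficients, so they are
$O(1/(1-\tau))$ as $\tau\to1$.

\begin{lemma}\label{lem:weight}
Formula \eqref{eq:rep} holds with
\[
 w(\sigma(\tau))=\frac{\pi c_n^2}{2(n+1)}(1+\tau)^{n+3}(1-\tau)^{n-2}R(\tau)
 \qquad(0\le\tau<1).
\]
\end{lemma}

\begin{proof}
Let $U=\tau\bigl((1-\tau^2)F-n\Phi\bigr)$. Since
$(1-\tau^2)(\sigma^i)'=-2i\sigma^i$, integration by parts gives
\[
 i\langle H\rangle_i=\bigl\langle\tfrac12(1-\tau^2)H'-n\tau H\bigr\rangle_i
 \qquad\text{for $H=\Phi$ and $H=U$}.
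\]
There are no boundary terms, because $(1-\tau^2)^nH$ vanishes at both
endpoints. As $\Phi'=2\tau F$, the case $H=\Phi$ reads
$i\langle\Phi\rangle_i=\langle U\rangle_i$. By Lemma~\ref{lem:product} and the
case $H=U$, the large bracket in \eqref{eq:Mcoeff} equals
\[
 (n+1)\langle(1-\tau^2)F\rangle_i-(n-i)\langle U\rangle_i
 =\langle(1+\tau)S\rangle_i,\qquad
 S=(1-\tau)\bigl((n+1)F+\tfrac12U'\bigr)-nU.
\]
Write $U=\sum_{k\ge0}u_k\tau^{2k+1}$. Then $u_0=1$ and
$u_k=f_k-(n+k)f_{k-1}/k$ for $k\ge1$, so \eqref{eq:fratio} yields
\[
 u_k=-\frac{n+1+\beta_k}{n+k+\frac12}\,f_k\qquad(k\ge0).
\]
The coefficients of $\tau^{2k}$ and $\tau^{2k+1}$ in $S$ are therefore
\[
 (n+1)f_k+(k+\tfrac12)u_k=r_{2k},\qquad
 -(n+1)f_k-(n+k+\tfrac12)u_k=r_{2k+1}.
\]
Thus $S=R$, and \eqref{eq:Mcoeff} becomes
\[
 M_n(x)=\frac{\pi c_n^2}{n+1}\int_0^1N_n(\sigma(\tau)x)\,
 (1+\tau)^n(1-\tau)^{n-1}R(\tau)\,d\tau.
\]
It remains to put $s=\sigma(\tau)$, for which
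$s\,ds=-2(1-\tau)(1+\tau)^{-3}\,d\tau$.
\end{proof}

\subsection{Near monotonicity of the weight}

\begin{lemma}\label{lem:decreasing}
Let $\lambda=\frac32n-2$. Then $(1-\tau^2)^{\lambda/2}R(\tau)$ is positive and
decreasing on $[0,1)$.
\end{lemma}

\begin{proof}
The function tends to $0$ as $\tau\to1$, so it suffices to show that its
derivative is negative. Equivalently, with $r_{-1}=0$, we must show that
\[
 E(\tau)=\lambda\tau R-(1-\tau^2)R'=\sum_{k\ge0}e_k\tau^k,\qquad
 e_k=(\lambda+k-1)r_{k-1}-(k+1)r_{k+1},
\]
is positive on $[0,1)$.

We first check that $e_k\ge0$ for $k\ge3$. Let $j\ge1$. Then
$0<(2j+2)\beta_j\le8n+6<n^2-\frac34$, so \eqref{eq:r} shows that $r_{2j}$ and
$r_{2j+1}$ are positive and that
\[
 \frac{r_{2j+2}}{r_{2j}}\le\frac{2j+2}{2j+1}\cdot\frac{f_{j+1}}{f_j},\qquad
 \frac{r_{2j+3}}{r_{2j+1}}=\frac{2j-1}{2j+1}\cdot\frac{f_{j+1}}{f_j}.
\]
Moreover, $2(n+j+1)(n+j+\frac32)\le(2n+j+2)(2j+n+\frac32)$ and
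$n+\frac32\le\lambda$, so \eqref{eq:fratio} gives
\[
 \frac{f_{j+1}}{f_j}\le\frac{2j+1}{(2j+2)^2}\,(\lambda+2j).
\]
Hence $(k+2)r_{k+2}\le(\lambda+k)r_k$ for every $k\ge2$, as required.

For the initial terms, put $\gamma=2n+\frac32$. From \eqref{eq:r},
\begin{gather*}
 r_0=n+\tfrac32,\qquad r_1=-\gamma,\qquad
 r_2=\tfrac14\bigl(n^2-2n-\tfrac94\bigr),\qquad r_3=\tfrac18(2n+3)\gamma,\\
 5r_5=\tfrac5{16}\bigl(n+3+\tfrac1{2n+3}\bigr)r_3
 \le\bigl(\tfrac5{16}n+1\bigr)r_3.
\end{gather*}
It follows that $e_0=\gamma$, $e_1=n^2+\frac54n-\frac{15}8\ge\gamma b$,
$e_2=-\gamma c$, and $e_4\ge\gamma h$, where
\[
 b=\frac{4n+1}8,\qquad c=\frac{18n+1}8,\qquad h=\frac{19n(2n+3)}{128}.
\]
Applying the arithmetic--geometric mean inequality to the five numbers $1$,
$b\tau/2$, $b\tau/2$, $h\tau^4/2$, $h\tau^4/2$, we obtain
\[
 \frac{E(\tau)}\gamma\ge1+b\tau-c\tau^2+h\tau^4
 \ge\Bigl(5\,(b^2h^2/16)^{1/5}-c\Bigr)\tau^2.
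\]
So it is enough to have $3125\,b^2h^2>16\,c^5$. This is true for $n=10$, where
$b^2h^2>30600$ and $c^5<5.93\cdot10^6$. It stays true for larger $n$, since
the logarithmic derivative of $b^2h^2/c^5$ with respect to $n$ exceeds
$6/(n+\frac32)-5/n>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weight}]
Take $w$ from Lemma~\ref{lem:weight}. By Lemma~\ref{lem:decreasing},
$w(\sigma(\tau))$ is the product of a positive decreasing function of $\tau$
and
\[
 v(\tau)=(1+\tau)^{n/4+4}(1-\tau)^{n/4-1}.
\]
With $m=(n+6)/2\ge8$, we have $v'/v=(5-m\tau)/(1-\tau^2)$, so $v$ increases
only on $[0,5/m]$. Since $\sigma$ is decreasing, for $0<s\le s'\le1$ we get
\[
 \log\frac{w(s)}{w(s')}
 \le\int_0^{5/m}\frac{5-m\tau}{1-\tau^2}\,d\tau
 \le\frac1m\int_0^5\frac{5-u}{1-u^2/64}\,du
 =\frac{8\bigl(13\log\frac{13}8+3\log\frac38\bigr)}{n+6}.
\]
The last numerator equals $26.95\ldots$, which proves \eqref{eq:almost}.
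\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $y_{n+1}=\infty$. The polynomial $M_n(-y)$ has degree $n$, so it suffices
to find a zero of it in each interval $(y_k,y_{k+1})$ with $1\le k\le n$. Its
sign for large $y$ is $(-1)^n$. For $n\ge10$, Proposition~\ref{prop:sign}
therefore gives a sign change in each of these intervals.

For $n\le9$, take the following numbers $t_1<\cdots<t_n$.
\begin{center}
\begin{tabular}{c@{\qquad}lllllllll}
\toprule
$n$&$t_1$&$t_2$&$t_3$&$t_4$&$t_5$&$t_6$&$t_7$&$t_8$&$t_9$\\
\midrule
1&2\\
2&0.5&3\\
3&0.25&1.1&5\\
4&0.15&0.6&2&8\\
5&0.1&0.4&1.1&3&11\\
6&0.07&0.28&0.7&1.6&4&15\\
7&0.055&0.2&0.5&1.1&2.2&5.5&20\\
8&0.045&0.16&0.37&0.75&1.5&3&7&25\\
9&0.035&0.13&0.3&0.56&1.1&1.9&3.7&8.5&30\\
\bottomrule
\end{tabular}
\end{center}
Direct substitution shows that, for $1\le k\le n$,
\[
 (-1)^kN_n(-t_k)>0,\qquad(-1)^{k-1}M_n(-t_k)>0,\qquad
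 (-1)^{n-k}M_n(-1/t_k)>0.
\]
The first inequalities place $t_k$ in $(y_k,y_{k+1})$. Since
$N_{n,i}=N_{n,n-i}$, we have $y_ky_{n+1-k}=1$, so for $k<n$ the point
$1/t_{n-k}$ lies in the same interval. The other inequalities show that
$M_n(-y)$ has opposite signs at $t_k$ and $1/t_{n-k}$, and that it changes
sign once more beyond $t_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We argue as in \cite{XZ}. The operator $\mathcal L$ squares the first and last
entries of a sequence. Hence the generating polynomial of every iterate has
degree $n$ and positive constant and leading coefficients. If such a
polynomial has only real nonpositive zeros, then its zeros are negative and
all its coefficients are positive. This applies to the first iterate by
Theorem~\ref{thm:main}, and then to each later iterate by the theorem of
Br\"and\'en quoted in the introduction. For $n=0$, every iterate is the
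sequence $(1)$.
\end{proof}

\end{document}
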